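\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{url}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\conv{\operatorname{conv}}

\title{Quickhull at Bounded Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the worst-case cost of the Quickhull algorithm, in every fixed dimension $d \geq 3$, on $n$ points with $O(\log n)$-bit integer coordinates: it creates $\Theta(n^{\lceil d/2 \rceil})$ facets and makes $\Theta(n^{\lceil d/2 \rceil + 1})$ point--hyperplane tests. We also prove that with breadth-first, depth-first, or random processing it can take time $\Omega(n^{\lceil d/2 \rceil})$ when the hull has only $O(\log n)$ vertices. Each result disproves, by a polynomial factor, the 1996 conjecture of Barber, Dobkin, and Huhdanpaa.
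\end{abstract}

\maketitle

\section{Introduction and main results}
\label{S:intro}

This paper settles a conjecture about the running time of Quickhull, the convex hull algorithm of Barber, Dobkin, and Huhdanpaa~\cite{BDH} on which the program Qhull is based. We first recall the algorithm and name the choices that its description leaves open.

The dimension $d \geq 3$ is fixed, and constants in asymptotic statements about~$n$ depend only on~$d$. An \emph{input} is a set of $n$ points of $\R^d$ in general position, meaning that no $d + 1$ of them lie on a hyperplane. We write $v$ for the number of vertices of its convex hull. The signed distance from the hyperplane of a facet of a polytope is taken to be positive on the outer side. A point is \emph{above} or \emph{beneath} the facet when this distance is positive or negative, respectively.

\begin{definition}
\label{D:run}
(a)~A \emph{run} of Quickhull maintains a polytope~$P$, initially a simplex spanned by input points. Each input point outside~$P$ is \emph{assigned} to one facet that it is above. A facet is \emph{eligible} if some point is assigned to it. In one step the algorithm chooses an eligible facet and \emph{inserts} the furthest point~$p$ assigned to it, replacing $P$ by $\conv(P \cup \{p\})$. This destroys the facets that $p$ is above and creates new facets, all containing~$p$. The other points assigned to destroyed facets are \emph{tested} against the new facets and reassigned. A point that is above no new facet lies in the new polytope~\cite{BDH} and is discarded. The initial assignment is made in the same way.

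(b)~Under the \emph{first-fit} rule the new facets are listed in some order, and a point is tested against them in turn until it is found to be above one. Under the \emph{best-fit} rule it is tested against all of them and goes to the one that it is furthest above.

(c)~The facets of the initial simplex have \emph{generation}~$0$. The facets created on choosing a facet of generation~$t$ have generation $t + 1$. A run is \emph{breadth-first}, \emph{depth-first}, or \emph{random} if it always chooses an eligible facet of least generation, of greatest generation, or uniformly at random. It is \emph{furthest-first} if it always inserts a point whose distance from its assigned facet is largest.
\end{definition}

The pseudocode in~\cite{BDH} uses first-fit and does not prescribe the choice of facet. In Qhull~\cite{Qhull} the default is breadth-first, while depth-first, furthest-first, and best-fit correspond to the options \texttt{Q7}, \texttt{Q9}, and \texttt{Qf}. Our results concern the algorithm in exact arithmetic, without the search heuristics and facet merging of the program.

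Let $f_v = \Theta(v^{\lfloor d/2 \rfloor})$ be the largest number of facets of a $d$-polytope with $v$ vertices. Barber, Dobkin, and Huhdanpaa bounded the running time of runs that satisfy certain balance conditions. They conjectured that, whenever the input has precision $O(\log n)$, the worst-case running time is
\begin{equation}
\label{conjectured}
O(n \log v) \ \mbox{ for $d \leq 3$}, \qquad O(n f_v / v) \ \mbox{ for $d \geq 4$}.
\end{equation}
We adopt the reading of ``precision'' that is most favorable to the conjecture. An input is \emph{short} if its coordinates are integers of absolute value at most $n^C$, for a suitable constant $C = C(d)$.

Every input that we construct has an evident initial simplex. It is the unique simplex of largest volume spanned by the input, and its vertices are exactly the input points at which some coordinate is largest or smallest. In our lower bounds all runs start from it.

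Our first theorem identifies the worst case.

\begin{theorem}
\label{T:worst}
Every run on $n$ points creates $O(n^{\lceil d/2 \rceil})$ facets and makes $O(n^{\lceil d/2 \rceil + 1})$ tests. For every large~$n$ there is a short input on which every furthest-first best-fit run creates $\Omega(n^{\lceil d/2 \rceil})$ facets and makes $\Omega(n^{\lceil d/2 \rceil + 1})$ tests. Some first-fit run on this input does the same.
\end{theorem}

Thus bounded precision does not improve the worst case at all. In $\R^3$ the cost is cubic. Since quadratically many facets are created, no faster method of reassigning points would restore~\eqref{conjectured} there.

Our second theorem shows that the published algorithm is not output-sensitive. It holds no matter how the new facets are listed.

\begin{theorem}
\label{T:output}
For every large~$n$ there is a short input with $v = O(\log n)$ on which every breadth-first first-fit run
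\begin{enumerate}
\item[{\rm (i)}] builds a polytope with $\Omega(n^{\lfloor d/2 \rfloor})$ facets, and
\item[{\rm (ii)}] takes time $\Omega(n^{\lceil d/2 \rceil})$.
\end{enumerate}
A random first-fit run on the same input satisfies {\rm (i)} and~{\rm (ii)} with probability tending to~$1$. For depth-first first-fit runs that take the facets of the initial simplex in a prescribed order, {\rm (i)} and~{\rm (ii)} hold on a short input with $v \leq d + \lfloor d/2 \rfloor + 3$.
\end{theorem}

For example, in $\R^3$ a depth-first run can spend quadratic time on a hull with at most seven vertices, where \eqref{conjectured} predicts linear time.

The closest earlier result that we know is planar. Goodrich and Kitagawa~\cite[Thm.~4]{GK}, extending constructions that go back to Fournier~\cite{Fournier}, use the points $(2^i, 4^i)$ to force time $\Omega(n v)$. These points have short floating-point representations, but as integers they need $\Theta(v)$ bits. Among short inputs their example therefore gives only $\Omega(n \log n)$, which exceeds~\eqref{conjectured} by less than a logarithmic factor. Avis, Bremner, and Seidel~\cite{ABS} and Bremner~\cite{Bremner} show that incremental algorithms can build intermediate polytopes of superpolynomial size when the dimension grows. Those results compare the cost with the actual number of facets, rather than with~\eqref{conjectured}. For comparison, insertion in random order takes expected time $O(n \log n + n^{\lfloor d/2 \rfloor})$~\cite{CS}, and time $O(n \log v)$ is attainable in $\R^3$~\cite{Chan}.

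The proofs are arranged as follows. Section~\ref{S:tools} shows that a construction with boundedly many ``sufficiently small'' parameters can be realized by a short input, and describes the effect of bending an edge into a parabolic arc. Section~\ref{S:worst} proves Theorem~\ref{T:worst}. There each point of a long sequence waits at a facet of its own, but destroys many facets of its predecessor when it is inserted. Section~\ref{S:output} proves Theorem~\ref{T:output}. There a few extreme points are kept waiting while the algorithm builds a large polytope out of interior points. Two remaining questions are stated in Section~\ref{S:more}.

Throughout, $m = 2^{\ell}$ is the largest power of~$2$ not exceeding $n / (2 d)$. We let $\Delta$ be the simplex whose vertices are the origin and the $d$ points having one coordinate~$2$ and all others~$1$. Its vertices, in any order, are $e_1, \dots, e_{d + 1}$, and its centroid is~$o$. The \emph{barycentric} coordinates of a point or vector~$x$ are $x_1, \dots, x_{d + 1}$. For an affine function~$f$ and a vector~$w$ we put $f[w] := f(x + w) - f(x)$.

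\section{Small parameters and parabolic arcs}
\label{S:tools}

In this section we collect three tools used in both constructions. The first two are versions of the standard technique of symbolic perturbation \cite{EM, EC}.

\subsection{From small parameters to short inputs}

We say that a statement holds \emph{for $\epsilon_1 \gg \cdots \gg \epsilon_r$} if it holds whenever the positive parameters are chosen in this order, each small enough in terms of~$n$ and its predecessors. In estimates involving such parameters, $O(\cdot)$ and $o(\cdot)$ refer to this limit, with $n$ fixed.

The \emph{sign pattern} of a labeled point set records the orientation of each $(d + 1)$-tuple. It also records the outcome of each comparison between two point--hyperplane distances, two simplex volumes, or two Cartesian coordinates. After squaring and clearing denominators, each entry is the sign of a fixed integer polynomial in the coordinates of boundedly many points. The sign pattern of an input determines~$v$, the initial simplex, and the possible runs of every kind in Definition~\ref{D:run}.

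\begin{lemma}
\label{L:short}
Suppose that the coordinates of $n$ points are polynomials of bounded degree in boundedly many parameters $\epsilon_1, \dots, \epsilon_r$. Suppose also that the coefficients are fractions with a common denominator, and that this denominator and all numerators have absolute value at most $n^{O(1)}$. Then the sign pattern is constant for $\epsilon_1 \gg \cdots \gg \epsilon_r$, and it is the sign pattern of a set of integer points with coordinates of absolute value at most $n^{O(1)}$.
\end{lemma}

\begin{proof}
Each entry of the pattern is the sign of a polynomial in the parameters. Its degree is less than a constant~$D$, and we may take its coefficients to be integers bounded by some $B = n^{O(1)}$. If the polynomial is not zero, its sign for $\epsilon_1 \gg \cdots \gg \epsilon_r$ is that of the coefficient of the monomial $\prod_j \epsilon_j^{a_j}$ present for which $(a_r, \dots, a_1)$ is lexicographically least.

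Put $M := B + 2$ and $\epsilon_j := M^{- D^{j - 1}}$. Distinct monomials become distinct powers of $1 / M$, and the one just described becomes the largest. It still determines the sign, because $B \sum_{i \geq 1} M^{-i} < 1$. Finally, multiply all points by their common denominator, which is at most $n^{O(1)}$.
\end{proof}

\subsection{General position}
\label{S:shake}

For $0 < t < 1$, let $\beta(t)$ be the interior point of~$\Delta$ with barycentric coordinates $\binom{d}{j} t^j (1 - t)^{d - j}$, $0 \leq j \leq d$. Consider a list of at most $n$ points, not necessarily distinct, in addition to the vertices of~$\Delta$. To \emph{shake by~$\omega$} is to replace the $s^{\rm th}$ point~$x$ of the list, for each~$s$, by
\[
(1 - \omega) x + \omega\, \beta\bigl( s / (n + 1) \bigr).
\]
The vertices of~$\Delta$ do not move.

At $\omega = 1$ all the points, with the vertices of~$\Delta$, are in general position. Indeed, each relevant determinant is a nonzero multiple of a generalized Vandermonde determinant in distinct positive numbers $t / (1 - t)$. The determinants are polynomials in~$\omega$, so general position also holds for all small $\omega > 0$.

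A small shake preserves strict inequalities. Hence a facet of the hull of a subset survives if it contains just $d$ points of that subset. Conversely, the vertices of any facet after the shake lay in a common facet before it, as one sees by taking a limit of supporting hyperplanes.

In both of our constructions, every point other than a vertex of~$\Delta$ tends, as the parameters vanish, to a point of~$\Delta$ that is not a vertex. So $\Delta$ has the properties claimed for the initial simplex in Section~\ref{S:intro}.

\subsection{Bending an edge}

Let $P$ be a simplicial $d$-polytope with an edge $[e, e']$, and let $f_F$ denote signed distance from a facet~$F$. Let $\nu$ be a vector with $f_F[\nu] > 0$ for every facet~$F$ containing the edge. The \emph{arc} on $[e, e']$ with direction~$\nu$ and height~$\delta$ consists of the points
\begin{equation}
\label{arc}
s(t) := (1 - t) e + t e' + \delta\, t (1 - t) \nu, \qquad t \in \{0, 1/m, \dots, 1\}.
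\end{equation}
We use the same formula for other $t \in (0, 1)$. For a facet $F \supset [e, e']$ and $a < b$, let $F(a, b)$ be the simplex obtained from~$F$ on replacing $e, e'$ by $s(a), s(b)$. If $T$ is a subset of $\{0, 1/m, \dots, 1\}$ containing $0$ and~$1$, a \emph{gap} is a pair $(a, b)$ of consecutive elements of~$T$. We identify it with the segment $[s(a), s(b)]$.

\begin{lemma}
\label{L:arc}
For small $\delta > 0$ the following hold for every~$T$.

{\rm (i)} The polytope $\conv(P \cup s(T))$ is simplicial. Its facets are the facets of~$P$ not containing $[e, e']$, together with the simplices $F(a, b)$ for $F \supset [e, e']$ and $(a, b)$ a gap.

{\rm (ii)} For fixed $t \in (0, 1)$ and a fixed vector~$w$, the point $s(t) + \delta w$ is beneath every facet of the first kind. Its signed distance from $F(a, b)$ is
\[
\delta \bigl\{ (t - a)(b - t) f_F[\nu] + f_F[w] \bigr\} + O(\delta^2).
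\]
\end{lemma}

\begin{proof}
We prove (ii) first. Its first assertion holds at $\delta = 0$, and hence for small~$\delta$. Signed distance from the hyperplane of $F(a, b)$ has the form $f_F + \delta \psi + O(\delta^2)$ with $\psi$ affine. Its value at $s(t) + \delta w$ is
\[
\delta \bigl\{ t (1 - t) f_F[\nu] + \psi((1 - t) e + t e') + f_F[w] \bigr\} + O(\delta^2).
\]
The first two terms in braces form a quadratic in~$t$ that has leading coefficient $- f_F[\nu]$ and vanishes at $a$ and~$b$. This proves~(ii).

Part~(i) follows by induction on $|T|$. By~(ii), a new point $s(t)$ with $t$ in the gap $(a, b)$ is above the facets $F(a, b)$ and beneath all others. The ridges bounding the union of these facets are obtained by omitting $s(a)$ or $s(b)$ from one of them. So inserting $s(t)$ replaces each $F(a, b)$ by $F(a, t)$ and $F(t, b)$.
\end{proof}

\section{The worst case}
\label{S:worst}

In this section we prove Theorem~\ref{T:worst}. We put $k := \lfloor (d - 1)/2 \rfloor$, so that $k + 1 = \lceil d/2 \rceil$. It is folklore that a bad insertion order can create quadratically many facets in $\R^3$, and Barbi\v{c} and Miller~\cite{BM} exhibit such behavior for Delaunay refinement. Our task is to make the furthest-point rule choose a bad order.

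\subsection{The input}

The parameters are
\[
h \gg \gamma \gg \delta_1 \gg \cdots \gg \delta_k \gg \omega_1 \gg \zeta \gg \omega_2.
\]
For $1 \leq i \leq k$, let \emph{arc~$i$}, with points $s_i(t)$, be the arc on $[e_{2 i - 1}, e_{2 i}]$ with height $\delta_i$ and direction
\[
\nu_i := (e_{2 i} - e_d) + \gamma \sum_{r \notin \{2 i - 1,\, 2 i,\, d\}} (e_{2 i} - e_r).
\]
Note that $2 k < d$. Let $I_j := [s_k((j - 1)/m), s_k(j/m)]$ for $1 \leq j \leq m$, and put
\[
\mu := e_{2 k} - e_{d + 1}, \qquad \theta_j := (m - j) / (8 m^3).
\]
Define
\begin{equation}
\label{pj}
p_j := (\mbox{midpoint of $I_j$}) + \delta_k (\theta_j \nu_k + h \mu), \qquad 1 \leq j \leq m - 1.
\end{equation}
Shake by~$\omega_1$. With $M$ the midpoint of the shaken segment $I_m$, add $m$ \emph{ballast} points at $M + \zeta (p_{m - 1} - M)$. Add copies of~$o$ to bring the number of points, including the vertices of~$\Delta$, up to~$n$. Shake by~$\omega_2$. The copies of~$o$ are discarded in the initial assignment.

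By Lemma~\ref{L:short}, it suffices to analyze this input for small parameters.

\subsection{Inserting the arcs}

Suppose that, for some~$i$, the points inserted so far are those of arcs $1, \dots, i - 1$ and some of those of arc~$i$. Apply Lemma~\ref{L:arc} to one arc after another. It shows that every facet descends from a facet $\{x_r = 0\}$ of~$\Delta$, and we call~$r$ its \emph{type}. Signed distance from a facet of type~$r$ is $- H_r x_r + O(\delta_1)$, where $H_r$ is the altitude of~$\Delta$ at~$e_r$. A facet containing a gap of arc~$l$ has type $r \notin \{2 l - 1, 2 l\}$. Since $\delta_1 \ll \gamma$, the hypothesis on $\nu_l$ in Lemma~\ref{L:arc} is therefore met at each application.

We regard $p_j$ as attached to arc~$k$ with parameter $t = (j - \frac12)/m$, and the ballast points likewise with $j = m$. The \emph{excess} of an uninserted point over a gap $(a, b)$ of its arc is
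\[
Q :=
\begin{cases}
(t - a)(b - t) & \mbox{for the arc point with parameter~$t$}, \\
(t - a)(b - t) - \frac{1}{4 m^2} + \theta_j & \mbox{for $p_j$, and for ballast with $j = m$}.
\end{cases}
\]
The point's \emph{own gap} is the one with $a < t < b$. For arc points and the $p_j$, the excess is positive over the own gap and negative over every other gap.

A point attached to arc~$l$ is beneath every facet that contains no gap of that arc. Its signed distance from a facet of type~$r$ containing a gap is $\delta_l$ times
\begin{equation}
\label{distance}
O(\delta_1) +
\begin{cases}
H_d\, Q & \mbox{if $r = d$}, \\
H_{d + 1} (\gamma Q + h) & \mbox{if $r = d + 1$ and the point is some $p_j$}, \\
H_r\, \gamma Q & \mbox{otherwise}.
\end{cases}
\end{equation}
For $l = i$ these statements are Lemma~\ref{L:arc}(ii). For $l > i$ the only gap is the original edge, and they follow directly from the definitions.

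\begin{proposition}
\label{P:arcs}
Consider a furthest-first run that uses either best-fit, or first-fit with new facets of type~$d$ listed first. It inserts all the arc points before any other point. When it has done so, each $p_j$ is assigned to a facet of type~$d$ containing~$I_j$.
\end{proposition}

\begin{proof}
We show by induction that the arcs are inserted in order, each by repeated bisection of a longest gap, and that
\begin{equation}
\label{invariant}
\parbox{0.8\textwidth}{each uninserted arc point, and each $p_j$, is assigned to a facet of type~$d$ containing its own gap.}
\end{equation}

By~\eqref{distance}, such a point is above a facet of type~$d$ exactly when that facet contains its own gap. It is then further above that facet than above any facet of another type. So either rule selects such a facet whenever there is one among the new facets. In particular, \eqref{invariant} holds initially.

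Let arc~$i$ be the first incomplete arc, and let its longest gaps have length $L \geq 2/m$. Their midpoints have excess $L^2 / 4$. Every other point attached to arc~$i$ has smaller excess over every gap, since $\theta_j < 1/(4 m^2)$. Points attached to later arcs are at distance $o(\delta_i)$. Hence, by \eqref{distance} and~\eqref{invariant}, the run inserts one of these midpoints.

This replaces each destroyed facet of type~$d$ by two facets of type~$d$. If a point covered by~\eqref{invariant} was assigned to the old facet, at least one of the two contains what is now its own gap. So \eqref{invariant} is preserved.
\end{proof}

\subsection{Inserting the points $p_j$}

Let $P_0$ be the hull of~$\Delta$ and the arcs, and let $P_j := \conv(P_0 \cup \{p_1, \dots, p_j\})$. The excess of $p_j$ over $I_l$ is
\[
Q_{j l} = \theta_j - (l - j)^2 / m^2.
\]
On the range $j < l$ this is negative and strictly increasing in~$j$. It follows from~\eqref{distance} that
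\begin{equation}
\label{sees}
\parbox{0.8\textwidth}{for $l \neq j$, the point $p_j$ is above those facets of $P_0$ containing $I_l$ that have type $d + 1$, and beneath the other facets containing~$I_l$.}
\end{equation}

In particular, inserting one $p_j$ never destroys the facet to which another is assigned. The distance of $p_j$ from its facet is $\delta_k (H_d \theta_j + O(\delta_1))$, which decreases in~$j$. The ballast is within $O(\zeta)$ of~$P_0$. The runs of Proposition~\ref{P:arcs} therefore continue by inserting $p_1, p_2, \dots, p_{m - 1}$, in this order.

\begin{lemma}
\label{L:many}
Let $1 \leq j \leq m - 2$.

{\rm (i)} For each $l$ with $j < l \leq m$, at least $m^{k - 1}$ facets of $P_j$ contain $p_j$ and $I_l$ and no other point of arc~$k$.

{\rm (ii)} A ballast point is above exactly those facets of $P_j$ that contain $p_j$ and~$I_m$. The point $p_{j + 1}$ is above all of them.
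\end{lemma}

\begin{proof}
We first work with the unshaken points. Let $f$ be a nonzero affine function that is nonpositive on $P_0$ and vanishes on~$I_l$. It is a nonnegative combination of the signed distances from the facets of $P_0$ containing~$I_l$, so $f[\nu_k] > 0$. By \eqref{arc} and~\eqref{pj}, the point $p_i$ differs from a point of the line through $I_l$ by $\delta_k (Q_{i l} \nu_k + h \mu)$. Thus
\begin{equation}
\label{monotone}
f(p_i) = \delta_k \bigl( Q_{i l} f[\nu_k] + h f[\mu] \bigr) \mbox{ is strictly increasing in $i < l$}.
\end{equation}

(i)~Choose one gap from each of the first $k - 1$ arcs, which can be done in $m^{k - 1}$ ways. Let $R$ be the simplex spanned by these gaps, by~$I_l$, and, if $d$ is even, by $e_{d - 1}$. By Lemma~\ref{L:arc}, $R$ is a ridge of~$P_0$. The two facets containing it are $\conv(R \cup \{e_{d + 1}\})$, of type~$d$, and $\conv(R \cup \{e_d\})$, of type $d + 1$.

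By~\eqref{sees}, some positive combination~$f$ of their signed distances vanishes at~$p_j$. It is negative on $P_0 \setminus R$, and by~\eqref{monotone} also at $p_1, \dots, p_{j - 1}$. So $\conv(R \cup \{p_j\})$ is a facet of $P_j$ containing just $d$ of the points, and it survives shaking.

(ii)~Let $G$ be a facet of the unshaken $P_j$ containing~$I_m$, with signed distance~$f$. There are two cases.

If $f(p_j) = 0$, then by~\eqref{monotone} the points $p_i$ with $i < j$ are beneath~$G$ and those with $i > j$ are above it. By~\eqref{sees}, $G \cap P_0$ is not a facet of~$P_0$. It is therefore a ridge, and $G$ is a simplex.

If $f(p_j) < 0$, then by~\eqref{monotone} $G$ contains none of $p_1, \dots, p_j$, so it is a facet of~$P_0$. By~\eqref{sees} its type is not $d + 1$, and every $p_i$ is beneath it.

In both cases $G$ contains just $d$ of the points. By Section~\ref{S:shake}, shaking changes neither the collection of facets containing $I_m$ nor the inequalities just found. For small~$\zeta$, a ballast point is beneath each facet not containing~$I_m$, and it is on the same side as $p_{m - 1}$ of each facet containing~$I_m$. This gives~(ii).
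\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{T:worst}]
The facets created by one insertion correspond to the facets of a vertex figure, which is a $(d - 1)$-polytope with fewer than $n$ vertices. By the upper bound theorem~\cite{McMullen}, such a polytope has $O(n^{\lfloor (d - 1)/2 \rfloor})$ facets. There are at most $n$ insertions, and at most $n$ points are tested against each facet. This familiar argument gives the two upper bounds.

Now consider the runs of Proposition~\ref{P:arcs}. In the case of first-fit, list the new facets containing $I_m$ last whenever some $p_j$ is inserted. By Lemma~\ref{L:many}(i), the number of facets created is at least
\[
\sum_{j = 1}^{m - 2} (m - j)\, m^{k - 1} = \Omega(m^{k + 1}).
\]
By the same lemma the ballast lies outside $P_{m - 2}$, so it is not discarded before that polytope is reached. By part~(ii), all $m$ ballast points are reassigned at each insertion of $p_2, \dots, p_{m - 2}$. Under either rule they are then tested against every new facet not containing~$I_m$. So the number of tests is at least
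\[
m \sum_{j = 2}^{m - 2} (m - j - 1)\, m^{k - 1} = \Omega(m^{k + 2}).
\]
Since $m = \Theta(n)$ and $k + 1 = \lceil d/2 \rceil$, Lemma~\ref{L:short} completes the proof.
\end{proof}

\begin{remark}
\label{R:breadth}
For $d = 3$ and $d = 4$ there is only one arc, and the steps analyzed above are also breadth-first. Indeed, the facets containing a gap of length $2^{-t}$ have generation~$t$, and longer gaps are bisected first. The $p_j$ are taken from facets of generation~$\ell$. The ballast stays with its own gap until that gap is~$I_m$, and from then on its facet has generation at least~$\ell$. So in these dimensions some breadth-first first-fit run makes $\Theta(n^3)$ tests.
\end{remark}

\section{Hulls with few vertices}
\label{S:output}

In this section we prove Theorem~\ref{T:output}. We now put $k := \lfloor d/2 \rfloor$ and $g := k + 1$, noting that $g \leq d - 1$. Points are identified with their barycentric vectors in $\R^{d + 1}$. Each facet of a polytope containing~$\Delta$ then has an equation $u \cdot x = 0$ with $u \geq 0$ and $u \neq 0$, and $x$ is above the facet when $u \cdot x < 0$.

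\subsection{The input}

There will be $g$ \emph{groups} of points, with group~$i$ lying above the facet $\{x_i = 0\}$ of~$\Delta$ and above no other. Group~$i$ consists of a \emph{chain} of $L_i$ points and a \emph{payload}. The integers $L_1 = 0$ and $L_2, \dots, L_g = O(\log n)$ will be chosen later. The chain serves only to delay the payload; like the planar examples of \cite{Fournier, GK}, it is built from geometric progressions. The parameters are
\[
\alpha \gg \eta \gg \sigma \gg \omega_0 \gg \kappa_1 \gg \lambda_1 \gg \delta_1 \gg \omega_1 \gg \cdots \gg \kappa_k \gg \lambda_k \gg \delta_k \gg \omega_k.
\]

\emph{Step 1.} For $1 \leq i \leq g$, let $o_i$ be the centroid of $e_{i + 1}, \dots, e_{d + 1}$. For $1 \leq t \leq L_i$ put
\[
a_t := 4^{-t}, \qquad r_t := 2^{t - L_i}, \qquad b_t := a_t / r_t \geq a_t,
\]
suppressing the dependence on~$i$. The chain of group~$i$ consists of the points
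\[
c_{i, t} := o_i - \alpha a_t (e_i - e_{d + 1}) + \alpha b_t \sum_{j < i} (e_j - e_{d + 1}).
\]
Place further points $z_1, \dots, z_g$ and $q$ at
\[
z_i^0 := o_i - \eta (e_i - e_{d + 1}), \qquad
q^0 := z_g^0 + \sigma \bigl\{ \eta^2 (e_g - e_d) + (e_d - e_{d + 1}) \bigr\},
\]
and place $m$ \emph{ballast} points at $z_g^0 + \sigma (o - z_g^0)$. The payload of group~$g$ consists of $z_g$, $q$, and the ballast. Shake by~$\omega_0$. Symbols with superscript~$0$ continue to denote unshaken positions.

\emph{Step 2.} We choose a hyperplane through all the $z_i^0$ that cuts off~$q^0$. Put $u_{d + 1} := 2$ and $u_j := 1$ for $g < j \leq d$. For $i = g, g - 1, \dots, 1$ put
\[
u_i := 2 + \frac{1}{\eta (d + 1 - i)} \sum_{j > i} u_j,
\]
and let $U := \eta^g (u_1, \dots, u_{d + 1})$. The entries of~$U$ are positive and are polynomials in~$\eta$. We have $u_1 > \cdots > u_g$ and $u_g = O(1 / \eta)$. Using $b_t \geq a_t$, we find
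\begin{equation}
\label{U}
U \cdot z_i^0 = 0, \qquad U \cdot c_{i, t} > 0, \qquad
U \cdot q^0 = \sigma \eta^g \{ \eta^2 (u_g - 1) - 1 \} < 0.
\end{equation}

The linear map $w \mapsto (U \cdot w) q^0 - (U \cdot q^0) w$ has image $U^{\perp}$. So the images of the $d + 1$ points $(o + e_j)/2$ span $U^{\perp}$. The $z_i^0$ are linearly independent, since the first nonzero coordinate of $z_i^0$ is the $i^{\rm th}$. We can therefore select $y_1, \dots, y_k$ among these images so that
\begin{equation}
\label{basis}
z_1^0, \dots, z_{d - k}^0,\ y_1, \dots, y_k \ \mbox{ is a basis of $U^{\perp}$}.
\end{equation}
Here $d - k = k$ for even~$d$ and $d - k = g$ for odd~$d$. Independence is the nonvanishing of a polynomial in $\eta$ and~$\sigma$, so one selection serves for all $\eta \gg \sigma$.

Let $|y_i| > 0$ be the sum of the coordinates of~$y_i$. The point $y_i / |y_i|$ lies strictly between $q^0$ and an interior point of~$\Delta$, so it is interior to $\conv(\Delta \cup \{q^0\})$. The vector
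\[
\tau_i^0 := y_i - |y_i|\, z_i^0 \in U^{\perp}
\]
points from $z_i^0$ toward it. The first $i$ coordinates of $\tau_i^0$ are positive.

\emph{Step 3.} For $i = 1, \dots, k$ in turn, proceed as follows. Let $\tau_i$ be $\tau_i^0$ plus the vector with Cartesian coordinates $(\kappa_i, \kappa_i^2, \dots, \kappa_i^d)$. It is parallel to no hyperplane spanned by the points defined so far. With $z_i$ in its current position, put
\[
z_i' := z_i + \lambda_i \tau_i, \qquad \nu_i := z_i - o.
\]
Let \emph{arc~$i$} be the arc~\eqref{arc} on $[z_i, z_i']$ with direction $\nu_i$ and height~$\delta_i$. This arc, including its endpoints, is the payload of group~$i$. Shake by~$\omega_i$.

Before the last shake, add copies of~$o$ to bring the total, including the vertices of~$\Delta$, up to~$n$. Since $L_i = O(\log n)$, the hypotheses of Lemma~\ref{L:short} hold.

For every point~$x$ of group~$i$, all coordinates other than $x_i$ are positive, and $x_j = 1/(d + 1 - i) + o(1)$ for $j > i$. The remaining coordinates are as follows:
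\begin{equation}
\label{coordinates}
\begin{array}{lll}
\mbox{for $x = c_{i, t}$:} & x_i = - (1 + o(1)) \alpha a_t, & x_j = (1 + o(1)) \alpha b_t \quad (j < i); \\[2pt]
\mbox{for payload:} & x_i = - (1 + o(1)) \eta, & x_j = o(\eta) \quad (j < i).
\end{array}
\end{equation}

\subsection{The final hull and the intermediate hulls}

\begin{lemma}
\label{L:few}
The input has $v \leq d + k + 3 + \sum_i L_i$.
\end{lemma}

\begin{proof}
The ray from $z_i$ in direction $\tau_i$ meets the interior of $\conv(\Delta \cup \{q\})$. Hence $z_i + t \lambda_i \tau_i$ is interior to $\conv(\Delta \cup \{q, z_i\})$ for $0 < t \leq 1$. Since $\delta_i \ll \lambda_i$, so is every point of arc~$i$ except~$z_i$. The ballast is interior to $\conv(\Delta \cup \{z_g\})$. This leaves only the vertices of~$\Delta$, the chains, and $z_1, \dots, z_g, q$.
\end{proof}

Until $q$ is inserted, however, the arcs span many faces.

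\begin{lemma}
\label{L:join}
Let $i \leq k$. Let $P$ be the hull of~$\Delta$, any set of chain points, and a subset of each of arcs $1, \dots, i$ that includes its endpoints. Choose one gap from each of these subsets. Then the $2 i$ endpoints of the chosen gaps are the vertices of a face of~$P$. If $d$ is odd and $i = k$, then together with $z_g$ they are the vertices of a facet of $\conv(P \cup \{z_g\})$.
\end{lemma}

\begin{proof}
Fix $\alpha, \eta, \sigma$ and let the later parameters tend to zero. Write $s_l(t)$ for the final positions of the points of arc~$l$. If $(a, b)$ is its chosen gap, then
\[
s_l(a) \to z_l^0, \qquad \frac{s_l(b) - s_l(a)}{\lambda_l (b - a)} \to \tau_l^0.
\]
Also $z_g \to z_g^0$. By~\eqref{basis} these limits, with $z_g^0$ included only for odd~$d$, are linearly independent vectors of $U^{\perp}$. Projecting~$U$ orthogonally, we obtain $U' \to U$ that annihilates all the chosen endpoints and, for odd~$d$, also~$z_g$.

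By~\eqref{U}, $U'$ is positive at the vertices of~$\Delta$ and at all chain points. On arc~$l$ we have
\[
U' \cdot s_l(t) = \delta_l \bigl\{ (t - a)(b - t)\, U' \cdot \nu_l + o(1) \bigr\},
\]
and $U' \cdot \nu_l \to - U \cdot o < 0$. This is positive for the arc points with $t \notin [a, b]$. So $U'$ defines the required face, which is a simplex by general position.
\end{proof}

\subsection{The chains}

The next lemma keeps the groups from interfering with each other.

\begin{lemma}
\label{L:separate}
Let $u \geq 0$ be nonzero, and suppose that $u \cdot c_{i, t} \leq 0$ for some~$t$. Then $u \cdot x > 0$ for every point~$x$ of a group $l < i$ and for every chain point~$x$ of a group $l > i$.
\end{lemma}

\begin{proof}
We must have $u_i > 0$, and we normalize $u_i = 1$. By~\eqref{coordinates}, $u_j \leq 2$ for $j < i$ and $u_j = O(\alpha)$ for $j > i$. For $x$ in group~$l$ we have $u \cdot x \geq x_i - u_l |x_l|$. If $l < i$, the right side tends to $1/(d + 1 - l)$. If $l > i$ and $x$ is a chain point, then $x_i$ has exact order~$\alpha$, while $u_l |x_l| = O(\alpha^2)$.
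\end{proof}

Fix $i$ and $0 \leq t \leq L_i$. Call the points of group~$i$ other than $c_{i, 1}, \dots, c_{i, t}$ \emph{remaining}. For $t = 0$, the only \emph{hinge} is the facet $\{x_i = 0\}$ of~$\Delta$. For $t \geq 1$, the \emph{hinges} are the simplices
\[
\conv\bigl( \{c_{i, t}\} \cup \{e_l : l \neq i, j\} \bigr), \qquad j < i.
\]

\begin{lemma}
\label{L:chain}
Let $P$ be the hull of~$\Delta$, the points $c_{i, 1}, \dots, c_{i, t}$, any points of earlier groups, and any chain points of later groups.

{\rm (i)} Each hinge is a facet of~$P$, and all remaining points are above it. The furthest of them is $c_{i, t + 1}$ if $t < L_i$, and is $z_i$ if $t = L_i$.

{\rm (ii)} If $t \geq 1$, no remaining point is above any other facet of~$P$ containing $c_{i, t}$.
\end{lemma}

\begin{proof}
(i)~A hinge has equation $x_i + (1 + o(1)) r_t x_j = 0$, where for $t = 0$ we set $r_0 := 0$. The left side is positive at $c_{i, s}$ for $s < t$, since $r_s \leq r_t / 2$. It is positive at the points taken from other groups; this is clear for $t = 0$ and follows from Lemma~\ref{L:separate} otherwise. So the hinge is a facet.

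Up to a common positive factor, the payload has height $(1 + o(1)) \eta$ above it, and $c_{i, s}$ with $s > t$ has height
\[
(1 + o(1))\, \alpha\, 4^{-s} (1 - r_t / r_s).
\]
Here $\frac12 \leq 1 - r_t / r_s \leq 1$ and $\eta \ll \alpha$, so $c_{i, t + 1}$ is furthest if it exists. Within the payload $z_i$ is furthest. For $i \leq k$, this is because the first $i$ coordinates of $\tau_i^0$ are positive. For $i = g$, it is because passing from $z_g^0$ to $q^0$ or to the unshaken ballast increases $x_g$ and decreases no earlier coordinate.

(ii)~Let $u \cdot x = 0$ be the equation of a facet containing $c_{i, t}$, and suppose that a remaining point~$y$ is above it. Normalize $u_i = 1$, and put
\[
V := \sum_{j < i} u_j, \qquad W := \frac{1}{d + 1 - i} \sum_{j > i} u_j.
\]
From $u \cdot y < 0$ we get $W \leq (1 + o(1)) |y_i| \leq (\frac14 + o(1)) \alpha a_t$. Then $u \cdot c_{i, t} = 0$ gives $V \geq (\frac34 - o(1)) r_t$. Since $r_s \leq r_t / 2$ for $s < t$, it follows that $u \cdot c_{i, s} > 0$ for those~$s$.

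By Lemma~\ref{L:separate} the facet has no vertex in another group. It therefore consists of $c_{i, t}$ and $d - 1$ vertices of~$\Delta$. As $u_i > 0$ and $V > 0$, the two omitted vertices are $e_i$ and some $e_j$ with $j < i$. So the facet is a hinge.
\end{proof}

\subsection{Orderly runs}

Call a run \emph{orderly} if, for each~$i$, it inserts all points of groups $1, \dots, i - 1$ before~$z_i$. To describe such runs we associate a rooted tree with each group. The tree of group~$i$ begins with the path
\[
c_{i, 1},\ \dots,\ c_{i, L_i},\ z_i.
\]
For $i = g$ it ends there. For $i \leq k$ the path continues to $z_i'$ and then to the midpoint of arc~$i$. That midpoint is the root of the binary tree, with $\ell$ levels, given by repeated bisection of the arc. A node is \emph{available} if it has not been inserted but all its ancestors have.

\begin{proposition}
\label{P:forest}
Consider any first-fit run, up to the moment when it inserts $z_g$ or first violates orderliness. Its eligible facets correspond one-to-one to the available nodes. Choosing an eligible facet inserts the corresponding node, and the generation of the facet is the depth of the node.
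\end{proposition}

\begin{proof}
Call group~$i$ \emph{waiting} if $z_i$ has not been inserted. We show by induction that the uninserted points of a waiting group are all assigned to a single hinge, and that an arc is processed as its tree prescribes. The assertion holds initially.

We first check that inserting a point~$x$ of one group does not destroy an eligible facet~$G$ of another. Suppose that the group of~$G$ is waiting. Then $x$ is a chain point or, by orderliness, belongs to an earlier group. If $G$ is a facet of~$\Delta$, then $x$ is beneath it. Otherwise $G$ contains a chain point of its group, and $x$ is beneath it by Lemma~\ref{L:separate}. Suppose instead that the group of~$G$ is not waiting. Then a payload point is above~$G$, and $x$ is a chain point of a later group. Again $x$ is beneath~$G$ by Lemma~\ref{L:separate}. We may therefore follow each group separately.

When $c_{i, t}$ is inserted, Lemma~\ref{L:chain} shows that all remaining points of group~$i$ are above exactly the same new facets, namely the hinges. First-fit assigns them all to the hinge listed first. The same lemma identifies the furthest of them.

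Now let $i \leq k$, and suppose that $z_i$ has just been inserted. Consider the facets that contain a point of arc~$i$ or have one above them. By Lemma~\ref{L:separate} these are the same whether or not chain points of later groups are present, so we ignore such chain points.

Since $\lambda_i$ is small and $\delta_i \ll \lambda_i$, every other point of the arc is above exactly those facets $F \ni z_i$ for which $f_F[\tau_i] > 0$. These facets are new. There is at least one, since Lemma~\ref{L:join} shows that $z_i'$ is outside the current hull. First-fit thus keeps the arc together, and its furthest point is~$z_i'$.

Once $z_i'$ is inserted, $[z_i, z_i']$ is an edge by Lemma~\ref{L:join}. Each facet~$F$ containing it has $f_F[\nu_i] = - f_F(o) > 0$, so Lemma~\ref{L:arc} applies. The points within a gap are above exactly the facets containing that gap, all of which are created together with it. First-fit assigns these points to one such facet, and the furthest of them is the midpoint. Inserting the midpoint destroys no facet containing another gap of the arc.

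In every case the facet corresponding to a node is created when its parent is inserted. This gives the statement about generations.
\end{proof}

\begin{proposition}
\label{P:cost}
An orderly first-fit run builds a polytope with at least $m^k$ facets. If $d$ is odd, it makes at least $m^{k + 1}$ tests.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:forest}, all $k$ arcs are complete before any payload point of group~$g$ is inserted, and the first such point is~$z_g$. There are $m^k$ ways to choose a gap from each arc. If $d = 2 k$, each choice gives a facet by Lemma~\ref{L:join}.

If $d = 2 k + 1$, each choice gives a facet created by the insertion of~$z_g$. The $m$ ballast points were assigned to the same facet as~$z_g$, and they lie inside the new hull. Each of them is tested against every new facet before it is discarded.
\end{proof}

\subsection{The three schedules}

\begin{proof}[Proof of Theorem~\ref{T:output}]
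By Lemmas \ref{L:short} and~\ref{L:few} and Proposition~\ref{P:cost}, it remains only to choose the $L_i$ so that the runs are orderly.

For depth-first runs take all $L_i = 0$. Number the vertices of~$\Delta$ so that its facets are taken in the order $\{x_1 = 0\}, \{x_2 = 0\}, \dots$. By Proposition~\ref{P:forest}, each tree is exhausted before the next is begun.

For the other two schedules take $L_i := 5 (i - 1) \ell$. The node $z_i$ has depth~$L_i$. For $i \leq k$, every node of tree~$i$ has depth at most $L_i + \ell + 1 < L_{i + 1}$. Hence every breadth-first run is orderly.

To generate a random run, give the nodes independent exponential durations of mean~$1$. Insert each node at the time equal to the sum of the durations on its path from the root. By lack of memory, each insertion is uniform among the available nodes. So this reproduces the random run for as long as Proposition~\ref{P:forest} applies.

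By the weak law of large numbers, with probability tending to~$1$ as $n \to \infty$, each $z_i$ is inserted at a time within $\ell / 3$ of~$L_i$. At most $m$ paths lead from $z_i$ down to a leaf, and each has $\ell + 1$ further nodes. For the sum~$S$ of $\ell + 1$ durations, Markov's inequality applied to $e^{S/2}$ gives $\Pr(S > 4 \ell) \leq 2^{\ell + 1} e^{- 2 \ell}$. The probability that some arc~$i$ is incomplete at time $4 \ell$ after the insertion of $z_i$ is therefore at most
\[
k\, m\, 2^{\ell + 1} e^{- 2 \ell} = 2 k\, (4 / e^2)^{\ell} \to 0.
\]
Since $L_i + \ell/3 + 4 \ell < L_{i + 1} - \ell/3$, the run is orderly with probability tending to~$1$.
\end{proof}

\section{Conjectures}
\label{S:more}

We close with two statements about $\R^3$ that we have not been able to prove. In that dimension the quadratic time in Theorem~\ref{T:output} is spent on tests. Remark~\ref{R:breadth} gives quadratically many facets for a breadth-first run, but only for particular choices within each generation. We expect that no such choices are needed to make the number of facets polynomially larger than~$n$.

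\begin{conj}
There are a constant $c > 0$ and arbitrarily large short inputs in $\R^3$ on which every breadth-first first-fit run creates $\Omega(n^{1 + c})$ facets.
\end{conj}

Both of our constructions keep a point waiting at one facet while it is above many others. This suggests a modification of the algorithm. Choose uniformly among all facets that have an input point above them, and insert the input point furthest above the chosen facet.

\begin{conj}
On short inputs in $\R^3$, the modified algorithm creates an expected number of facets that is at most $v\, (\log n)^{O(1)}$.
\end{conj}

\end{document}
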